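\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\slog}{slog}
\newcommand\step[1]{\par\vspace{6pt}\noindent\textbf{#1}}

\title{The Number of Alleles under Stepwise Mutation\\ in a $\Lambda$-Coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many distinct alleles appear in a large sample when types mutate by bounded steps on $\Z^d$ and the genealogy has multiple mergers. Kesten answered this question in 1980 for one locus and classical reproduction. We show that the alleles fill a dilate of the convex hull of the steps. The dilation factor is the number of times an explicit function must be iterated to reduce the sample size to a constant. We obtain: (1) this law for every $\Lambda$-coalescent without dust, subject to an integrability condition that cannot be omitted; (2) an almost sure version with bounded error in the radius, which covers Kingman's coalescent and the Beta coalescents with $1<\alpha<2$; and (3) the second term in the number of alleles for Kingman's coalescent with nearest-neighbour mutation, which oscillates.
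\end{abstract}

\section{Introduction}
Let $\Lambda$ be a probability measure on $[0,1]$, and let individuals $1,2,\ldots$ be related by the $\Lambda$-coalescent of \citet{pitman} and \citet{sagitov}. Time runs into the past. While a sample has $b$ ancestral lineages, each set of $k\ge2$ of them merges at rate $\int u^{k-2}(1-u)^{b-k}\Lambda(du)$. The last lineage of a sample continues for ever.

Let $S\subset\Z^d\setminus\{0\}$ be a finite set that generates $\Z^d$ as a semigroup. In the \textit{stepwise mutation model}, each lineage independently receives mutations with step $s\in S$ at rate $q_s>0$. Such a mutation adds $s$ to the type of every descendant. Write $\theta=\sum_sq_s$. The standard example is $S=\{\pm e_1,\ldots,\pm e_d\}$, which describes $d$ completely linked microsatellite loci.

We measure types relative to individual 1. Thus $Z_i$ is the sum of the steps on the lineage of $i$, minus the sum of the steps on the lineage of 1, both taken up to the time these lineages merge. The alleles in a sample of size $n$, and their number, are
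\begin{equation}
A_n=\{Z_1,\ldots,Z_n\},\qquad K_n=\#A_n.
\end{equation}
Let $H_n$ be the age of the most recent common ancestor of the sample, and let $N_i(t)$ count the mutations on the lineage of $i$ during $[0,t]$. Then $R_n=\max_{i\le n}N_i(H_n)$ is the largest number of mutations separating a member of the sample from that ancestor.

The steps determine a shape. Let $|x|$ be the least number of steps with sum $x$, let $D_r=\{x\in\Z^d:|x|\le r\}$, and let $\Gamma$ be the convex hull of $S$. Since $0$ is interior to $\Gamma$, we have $D_r\subset r\Gamma$. Conversely, a lattice point of $r\Gamma$ equals $\sum_st_ss$ with $t_s\ge0$ and $\sum_st_s=r$. Rounding each $t_s$ down leaves a bounded remainder in $\Z^d$, so the point lies in $D_{r+O(1)}$. Hence
\begin{equation}
\label{eqn:ball}
\#D_r=\vol(\Gamma)\,r^d+O(r^{d-1}).
\end{equation}
In the standard example, $\vol(\Gamma)=2^d/d!$.

The coalescent determines a radius. With integrands defined at $u=0$ by continuity, put
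\begin{equation}
\psi(x)=\int\frac{e^{-xu}-1+xu}{u^2}\,\Lambda(du),\qquad
g(x)=1+\frac{\psi(x)}x,\qquad
L(x)=1+\int_1^x\frac{dy}{g(y)}.
\end{equation}
The function $L$ maps $[1,\infty)$ to itself, and $L(n)$ plays the role of the total branch length of a sample of size $n$. Writing $L^k$ for the $k$th iterate, define
\begin{equation}
L^*(x)=\min\{k\ge0:L^k(x)\le2\},\qquad r_n=L^*(n).
\end{equation}

Say that $\Lambda$ is \textit{admissible} if:
\begin{enumerate}
\item $\int u^{-1}\Lambda(du)=\infty$, where an atom at 0 makes the integral infinite; and
\item At least one of $\int_1^\infty dx/\psi(x)$ and $\int|\log(1-u)|\,\Lambda(du)$ is finite.
\end{enumerate}
The first condition says that the coalescent has no dust. The second restricts mergers of almost the whole population. Section \ref{sec:background} discusses both conditions and earlier work. Section \ref{sec:proof} proves the following theorem, and Section \ref{sec:second} refines it for Kingman's coalescent.

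\begin{theorem}
\label{thm:main}
If $\Lambda$ is admissible, then in probability as $n\rightarrow\infty$,
\begin{equation}
\label{eqn:main}
\frac{K_n}{r_n^d}\rightarrow\vol(\Gamma),\qquad
\frac{\#(A_n\,\triangle\,D_{r_n})}{r_n^d}\rightarrow0,\qquad
\frac{R_n}{r_n}\rightarrow1.
\end{equation}
Suppose in addition that, for some $M\ge1$ and $0<\rho<1$,
\begin{equation}
\label{eqn:power}
L(\lambda x)\le M\lambda^\rho L(x)\qquad\text{for all }\lambda,x\ge1.
\end{equation}
Then almost surely there is a finite $C$ such that, for every $n$,
\begin{equation}
\label{eqn:strong}
D_{r_n-C}\subset A_n\subset D_{r_n+C}\qquad\text{and}\qquad|R_n-r_n|\le C.
\end{equation}
In particular, $K_n=\vol(\Gamma)\,r_n^d+O(r_n^{d-1})$ almost surely.
\end{theorem}

The rates $q_s$ do not appear in the answer. To leading order, all that matters about mutation is which steps are possible.

The three most studied cases follow quickly. We write $f\asymp h$ when $f/h$ is bounded above and away from zero, and we use two facts from Step 1 of Section \ref{sec:proof}. First, $g(x)\asymp\int\min(x,1/u)\Lambda(du)$ for $x\ge1$. Second, if (\ref{eqn:power}) holds with $\rho<1$ and $G:[1,\infty)\rightarrow[1,\infty)$ satisfies $G\asymp L$, then $G^k(x)\asymp L^k(x)$ uniformly in $k$ and $x$.

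\begin{corollary}[Kingman]
\label{cor:kingman}
Let $\log^*n$ be the number of successive logarithms needed to bring $n$ into $[0,1]$. If $\Lambda(\{0\})>0$, then almost surely
\begin{equation}
K_n=\vol(\Gamma)\big(\log^*n+O(1)\big)^d.
\end{equation}
\end{corollary}
\begin{proof}
Here $g(x)\asymp x$, so $\Lambda$ is admissible and $L(x)\asymp1+\log x$. Thus (\ref{eqn:power}) holds with $\rho=\frac12$. Comparison with $G(x)=\max(1,\log x)$ gives $r_n=\log^*n+O(1)$.
\end{proof}

\begin{corollary}[Beta]
If $\Lambda$ is the Beta$(2-\alpha,\alpha)$ distribution with $1<\alpha<2$, then almost surely
\begin{equation}
K_n=\vol(\Gamma)\bigg(\frac{\log\log n}{|\log(2-\alpha)|}+O(1)\bigg)^d.
\end{equation}
\end{corollary}
\begin{proof}
Here $g(x)\asymp x^{\alpha-1}$, so $\Lambda$ is admissible and $L(x)\asymp x^{2-\alpha}$. Thus (\ref{eqn:power}) holds with $\rho=2-\alpha$. Comparison with $G(x)=x^\rho$ gives $L^k(n)\asymp n^{\rho^k}$, which determines $r_n$ up to $O(1)$.
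\end{proof}

\begin{corollary}[Bolthausen--Sznitman]
If $\Lambda$ is uniform on $[0,1]$, then in probability
\begin{equation}
\bigg(\frac{\log\log n}{\log n}\bigg)^dK_n\rightarrow\vol(\Gamma).
\end{equation}
\end{corollary}
\begin{proof}
The uniform measure is admissible, with $g(x)\asymp1+\log x$ and $L(x)\asymp x/(1+\log x)$. For large $x$, applying $L$ therefore lowers $\log x$ by $\log\log x+O(1)$. It takes $(1+o(1))\log n/\log\log n$ iterations to lower $\log x$ from $\log n$ to $\log n/(\log\log n)^2$, and $O(\log n/(\log\log n)^2)$ more to finish.
\end{proof}

\section{Background}
\label{sec:background}
\subsection{Stepwise Mutation}
When every mutation creates a new type, the sampling formula of \citet{ewens} shows that a sample of size $n$ from a classical neutral population contains of order $\log n$ alleles. \citet{ohtakimura} introduced stepwise mutation to describe alleles that are distinguished only by electric charge, so that a type can be created many times. \citet{moran} and \citet{kingman} showed that the population then wanders over the lattice while the relative positions of its members reach equilibrium. This is why we use relative types. The model was later adopted for microsatellites; see \citet{pritchardfeldman}.

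The growth of the number of alleles was found by \citet{kesten}. For bounded steps on $\Z$ and Wright--Fisher reproduction, whose genealogy is Kingman's coalescent $\Lambda=\delta_0$, he showed that it is of order $\log^*n$. \citet{donnellykurtz} used a P\'olya-like urn to find the growth of $R_n$ for the same genealogy, and recovered Kesten's result for simple symmetric random walk. These two papers are the closest to ours. For Kingman's coalescent, the growth rate of $R_n$ and the one-dimensional growth rate of $K_n$ are theirs.

\subsection{Multiple Mergers}
For $\Lambda$-coalescents, allele counts have mainly been studied when every mutation is new. \citet{BBL2014} treated all coalescents that come down from infinity, for which the number of alleles has the order of our $L(n)$. \citet{basdevant} treated the Bolthausen--Sznitman coalescent, and \citet{freund} treated coalescents with dust.

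For mutation by jumps, \citet{hugheszhou} proved that the support of a $\Lambda$-Fleming--Viot population propagates instantaneously. On a lattice, this says that every reachable type has positive frequency, but it gives no rate at which a sample discovers these types. As far as we know, the order of $K_n$ had not been determined for the Beta or Bolthausen--Sznitman coalescents, even for $d=1$.

The orders $(\log^*n)^d$ and $(\log\log n)^d$ have appeared in a different model. \citet{ABL} found them for the number of survivors in spatial Kingman and Beta coalescents started from $n$ particles at one site of $\Z^d$. Their particles merge only when they share a site, whereas our genealogy does not depend on the types. The picture in which each unit of radius costs one iteration of a function is common to their work and Kesten's.

Our proof uses two standard tools. Step 3 compares numbers of lineages with solutions of a differential equation driven by $\psi$, as \citet{BBL2010} did for the total number of blocks. Step 4 starts from a form of the duality between coalescents and type frequencies \citep{bertoinlegall2003}. We derive the versions we need.

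\subsection{Admissibility}
If $\Lambda(\{1\})=0$, the coalescent comes down from infinity exactly when $\int_1^\infty dx/\psi(x)<\infty$ \citep{schweinsberg,bertoinlegall2006}. All such coalescents are admissible. No regular variation is required, and admissible coalescents may also stay infinite.

The second condition of admissibility cannot be omitted. Let $\Lambda$ consist of an atom at 1 and a density proportional to $1/\log(e/u)$. There is no dust, and $g(n)=O(\log\log n)$. Since $L(x)\ge x/g(x)$, we have $r_n\ge\log(n/2)/\log g(n)$. However, the atom bounds every $H_n$ by one exponential variable. A union bound over $n$ Poisson variables then gives $R_n=O(\log n/\log\log n)=o(r_n)$ in probability. As $K_n\le\#D_{R_n}$, the limits (\ref{eqn:main}) fail.

\section{Proof of Main Theorem}
\label{sec:proof}
Let $\Lambda$ be admissible. Constants depend only on $\Lambda$ and the mutation mechanism, except in almost sure statements, where they may be random.

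\step{Step 1: Iterates of $L$.} We have $g(x)=1+\int h(xu)u^{-1}\Lambda(du)$, where $h(z)=\int_0^1(1-e^{-zt})\,dt$. The function $h$ is increasing and concave, and it lies between $\min(z,1)/e$ and $\min(z,1)$. Hence $g$ is continuous, increasing and concave on $[0,\infty)$, with $g(0)=1$ and
\begin{equation}
\label{eqn:g}
\frac1e\int\min(x,1/u)\,\Lambda(du)\le g(x)-1\le\int\min(x,1/u)\,\Lambda(du).
\end{equation}
In particular, $x/g(x)$ is increasing and $g(x)\le1+x$. The absence of dust gives $g(x)\rightarrow\infty$.

It follows that $L(x)\rightarrow\infty$ and $x/g(x)\le L(x)\le x$. The lower bound reads $xL'(x)\le L(x)$, so $L(x)/x$ decreases, and its limit is 0. Also $L(2)<2$. Thus $L^*$ is finite and nondecreasing, with
\begin{equation}
\label{eqn:sublog}
L^*(x)\rightarrow\infty\qquad\text{and}\qquad L^*(x)=o(\log x).
\end{equation}
Moreover, (\ref{eqn:power}) always holds with $M=\rho=1$. We use these values for the first part of the theorem, and refer to the second part as the case $\rho<1$.

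\begin{lemma}
\label{lem:orbit}
Let $x_0,\ldots,x_r$, $y_0,\ldots,y_r$, $b_1,\ldots,b_r$ and $b_1',\ldots,b_r'$ be at least 1. Suppose that $x_r=y_r$, and that $L(x_i)\le b_ix_{i-1}$ and $y_{i-1}\le b_i'L(y_i)$ for $1\le i\le r$. Then
\begin{equation}
y_0\le x_0\prod_{i=1}^r(Mb_ib_i')^{\rho^{i-1}}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\lambda_i=\max(1,y_i/x_i)$. By (\ref{eqn:power}), $y_{i-1}\le b_i'L(\lambda_ix_i)\le Mb_ib_i'\lambda_i^\rho x_{i-1}$. Hence $\lambda_{i-1}\le Mb_ib_i'\lambda_i^\rho$, and we iterate from $\lambda_r=1$.
\end{proof}

When $\rho<1$ and the $b_i,b_i'$ are bounded, the product is bounded uniformly in $r$. Applying the lemma to the orbits of $G$ and $L$, in both orders, gives the comparison used in the corollaries.

\step{Step 2: The height of the tree.} A collection of $b\ge0$ lineages loses members through mergers among themselves at mean rate
\begin{equation}
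\gamma_b=\int\frac{(1-u)^b-1+bu}{u^2}\,\Lambda(du).
\end{equation}
Since $e^{-bu}-(1-u)^b\le b(e^{-u}-1+u)\le bu^2/2$,
\begin{equation}
\label{eqn:gamma}
\gamma_b\ge\psi(b)-b/2.
\end{equation}
For $b\ge1$ we have $\gamma_{b+1}-\gamma_b=\int(1-(1-u)^b)u^{-1}\Lambda(du)\ge1$, so $\gamma_b\ge b-1$. Together these give $bg(b)\le4\gamma_b$ for $b\ge2$.

Let $F(x)=\int_1^xdy/(yg(y))$. A merger taking $b$ lineages to $b'$ lowers $F$ by at least $(b-b')/(bg(b))$. So $F$ of the number of lineages decreases at mean rate at least $\frac14$ until time $H_n$, and $\E[H_n]\le4F(n)$.

For any $\lambda\ge1$, splitting the integral at $\lambda L(x)$ gives
\begin{equation}
F(x)-F(L(x))\le\frac{\log\lambda}{g(L(x))}+\frac1\lambda.
\end{equation}
The left side therefore tends to 0 as $x\rightarrow\infty$. Summing along the iterates of $n$, we obtain
\begin{equation}
\label{eqn:height}
\E[H_n]\le4F(n)=o(r_n).
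\end{equation}
If $\rho<1$, then $x/g(x)\le L(x)\le Mx^\rho$, so $F(\infty)<\infty$. In that case $H_\infty=\sup_nH_n$ is almost surely finite.

\step{Step 3: The outer bound.} We first replace $L$ by a function adapted to the dynamics of the coalescent. Let $c=\max(1,16\theta)$ and $a=2c$. For $x\ge0$, put
\begin{equation}
g_a(x)=a-1+g(x),\qquad\psi_a(x)=xg_a(x)=ax+\psi(x),\qquad L_a(x)=\int_0^x\frac{dy}{g_a(y)}.
\end{equation}
Concavity of $g_a$ gives $\psi_a(x/2)\ge\psi_a(x)/4$. Define $\Phi=\Phi(x)$ by
\begin{equation}
\label{eqn:phi}
\Phi+cL_a(\Phi)=cL_a(x).
\end{equation}
This is an increasing $C^1$ bijection of $[0,\infty)$. Since $cL_a(y)\le y/2$ for all $y$,
\begin{equation}
\label{eqn:phibounds}
\tfrac12cL_a(x)\le\Phi(x)\le cL_a(x)\le x/2.
\end{equation}
By (\ref{eqn:phi}), $\Phi=c\int_\Phi^xdy/g_a(y)\le c(x-\Phi)/g_a(\Phi)$, that is, $\psi_a(\Phi)+c\Phi\le cx$. Differentiating (\ref{eqn:phi}) now gives
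\begin{equation}
\label{eqn:phiflow}
\Phi'(x)\psi_a(x)=\frac{cx}{1+c/g_a(\Phi)}\ge\psi_a(\Phi(x)).
\end{equation}
Let $\Phi^*(x)=\min\{k\ge0:\Phi^k(x)\le1\}$.

\begin{lemma}
\label{lem:outer}
For every $t\ge0$ and every integer $k\ge1$,
\begin{equation}
\P\big[N_i(t)\ge\Phi^*(i)+k\text{ for some }i\ge1\big]\le2^{1-k}e^{(a+1)t}.
\end{equation}
\end{lemma}
\begin{proof}
Let $m_j=\Phi^{-j}(1)$ for $j\in\Z$. Fix $r\ge0$ and consider the individuals $i\le m_r$. Give each of their lineages at time $t$ a score, equal to the maximum of $r-\Phi^*(i)+N_i(t)$ over its descendants $i\le m_r$. For $j\ge0$, let $B_j(t)$ count the lineages with score at least $j$. Then $B_j(0)\le m_{r-j}$.

A mutation raises a score by 1, and a merged lineage inherits the largest score involved. Thus $B_j$ decreases at mean rate $\gamma_{B_j}$ and increases by 1 at rate at most $\theta B_{j-1}$, where $B_{-1}=0$. Put $w_j(t)=\frac12e^{-(a+1)t}\,\E[B_j(t)]$. The function $\psi$ is convex, and $\psi(\lambda x)\le\lambda\psi(x)$ for $0\le\lambda\le1$. So (\ref{eqn:gamma}) and Jensen's inequality give
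\begin{equation}
\label{eqn:system}
w_j'\le\theta w_{j-1}-\psi_a(w_j),\qquad w_j(0)\le\tfrac12m_{r-j}.
\end{equation}

Let $V_j$ solve $V_j'=-\psi_a(V_j)/4$ with $V_j(0)=m_{r-j}$. For $j\ge1$, the function $U=\Phi(V_{j-1})$ has the same initial value as $V_j$, and $U'\le-\psi_a(U)/4$ by (\ref{eqn:phiflow}). Since $\psi_a$ is increasing, $U\le V_j$. By (\ref{eqn:phibounds}) and the choice of $c$,
\begin{equation}
\label{eqn:reserve}
4\theta L_a(V_{j-1})\le\tfrac12\Phi(V_{j-1})\le\tfrac12V_j.
\end{equation}

We claim that $w_j\le V_j$, and argue by induction on $j$. Let $W=w_j+4\theta L_a(V_{j-1})$, omitting the second term if $j=0$. That term has derivative $-\theta V_{j-1}$. Hence (\ref{eqn:system}) and the induction hypothesis give $W'\le-\psi_a(w_j)$. By (\ref{eqn:system}) and (\ref{eqn:reserve}), $W(0)\le V_j(0)$. At any time when $W\ge V_j$, (\ref{eqn:reserve}) gives $w_j\ge V_j/2$, and so
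\begin{equation}
W'\le-\psi_a(V_j/2)\le-\psi_a(V_j)/4=V_j'.
\end{equation}
Therefore $W-V_j$ never becomes positive, which proves the claim.

If $N_i(t)\ge\Phi^*(i)+k$ for some $i\le m_r$, then $B_{r+k}(t)\ge1$. This has probability at most $2e^{(a+1)t}V_{r+k}(t)$, and $V_{r+k}(t)\le\Phi^k(1)\le2^{-k}$. Now let $r\rightarrow\infty$.
\end{proof}

To return from $\Phi^*$ to $L^*$, note that $\Phi(x)\le cL(\max(x,1))$. Apply Lemma \ref{lem:orbit} with $r=r_n$, $x_i=L^{r-i}(n)$, $y_i=\max(1,\Phi^{r-i}(n))$, $b_i=1$ and $b_i'=c$. It shows that $\Phi^{r_n}(n)$ is at most $2c^{r_n}$, and is bounded when $\rho<1$. Since $\Phi(x)\le x/2$ and $\Phi(x)/x\rightarrow0$, we also have $\Phi^*(x)=o(\log x)$. Consequently,
\begin{equation}
\label{eqn:phistar}
\Phi^*(n)\le(1+o(1))r_n,\qquad\text{and}\qquad\Phi^*(n)\le r_n+O(1)\ \text{ if }\rho<1.
\end{equation}

Fix $\epsilon>0$, and use Lemma \ref{lem:outer} with $k=\lceil\epsilon r_n\rceil$ and $t=\epsilon r_n/(2a+2)$. Its bound tends to 0 because $\log2>\frac12$, and $\P[H_n>t]\rightarrow0$ by (\ref{eqn:height}). Hence $\P[R_n>(1+2\epsilon)r_n]\rightarrow0$. With $\kappa=\max_{s\in S}|-s|$, the definition of $Z_i$ gives
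\begin{equation}
\label{eqn:radius}
\max_{x\in A_n}|x|\le R_n+\kappa N_1(H_n).
\end{equation}
Here $\E[N_1(H_n)]=\theta\,\E[H_n]=o(r_n)$. We conclude that for every $\epsilon>0$,
\begin{equation}
\label{eqn:outer}
\P\big[R_n\le(1+\epsilon)r_n\text{ and }A_n\subset D_{(1+\epsilon)r_n}\big]\rightarrow1.
\end{equation}

Lemma \ref{lem:outer} also shows that almost surely $\sup_i(N_i(t)-\Phi^*(i))<\infty$ for every integer $t$. When $\rho<1$ we may take $t\ge H_\infty$. Then (\ref{eqn:phistar}) and (\ref{eqn:radius}) give, almost surely,
\begin{equation}
\label{eqn:outerstrong}
R_n\le r_n+O(1)\qquad\text{and}\qquad A_n\subset D_{r_n+O(1)}.
\end{equation}

\step{Step 4: Frequencies of neighbouring alleles.} The sequence $Z_2,Z_3,\ldots$ is exchangeable. By de Finetti's theorem, its terms are conditionally independent with a common random law $\mu$ on $\Z^d$. The next lemma limits how much rarer an allele can be than its neighbour.

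\begin{lemma}
\label{lem:inner}
Almost surely $\mu(x)>0$ for every $x\in\Z^d$. Moreover,
\begin{equation}
\label{eqn:neighbour}
\sup_{x\in\Z^d,\,s\in S}\E\bigg[\mu(x)\,L\bigg(\frac1{\mu(x+s)}\bigg)\bigg]<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Fix $y\in\Z^d$, write $Y=\mu(y)$, and let $\delta=1$ if $y=0$ and $\delta=0$ otherwise. For $f\in C^2[0,1]$, define
\begin{equation}
\label{eqn:generator}
\cA f(v)=\int\Big(pf\big(v+u(1-v)\big)+(1-p)f(v-uv)-f(v)\Big)\frac{\Lambda(du)}{u^2},
\end{equation}
where $p=(1-u)v+u\delta$. An atom at 0 contributes $\Lambda(\{0\})\big(\frac12v(1-v)f''(v)+(\delta-v)f'(v)\big)$. We claim that
\begin{equation}
\label{eqn:balance}
\E\big[\cA f(Y)\big]+\sum_sq_s\E\big[(\mu(y-s)-Y)f'(Y)\big]+\sum_sq_s\E\big[f(\mu(y+s))-f(Y)\big]=0.
\end{equation}

For $f(v)=v^k$, we have $\E[f(Y)]=\P[Z_2=\cdots=Z_{k+1}=y]$. Condition on the first event affecting these $k+1$ lineages, after which the remaining lineages form a fresh sample. A mutation $s$ on one of the last $k$ lineages changes the probability to $\E[\mu(y-s)Y^{k-1}]$. A mutation $s$ on lineage 1 changes it to $\E[\mu(y+s)^k]$. These give the two sums in (\ref{eqn:balance}).

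For $u>0$, mergers occur with intensity $u^{-2}\Lambda(du)$, and each lineage takes part independently with probability $u$. Nothing changes if fewer than two take part. The common relative type of the participants is 0 if lineage 1 takes part, and is a single draw from $\mu$ otherwise. Averaged over the participants, the probability becomes
\[
\E\big[p(u+(1-u)Y)^k+(1-p)((1-u)Y)^k\big],\qquad p=(1-u)Y+u\delta.
\]
The binary mergers from an atom at 0 contribute $\Lambda(\{0\})\,\E\big[\binom k2(Y^{k-1}-Y^k)+k(\delta Y^{k-1}-Y^k)\big]$. This proves (\ref{eqn:balance}) for polynomials.

Let $\Delta(v,w)=f(w)-f(v)-(w-v)f'(v)$. The mean displacement in (\ref{eqn:generator}) is $u^2(\delta-v)$, so
\begin{equation}
\label{eqn:taylor}
\cA f(v)=(\delta-v)f'(v)+\int\Big(p\Delta\big(v,v+u(1-v)\big)+(1-p)\Delta(v,v-uv)\Big)\frac{\Lambda(du)}{u^2}.
\end{equation}
Hence $\|\cA f\|_\infty\le\|f'\|_\infty+\|f''\|_\infty$, and (\ref{eqn:balance}) extends to $C^2[0,1]$ by approximation.

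For $\epsilon>0$, let $\omega(v)=(1+\epsilon)/(v+\epsilon)$, which lies between 1 and $1/v$. Choose $f$ with $f'(v)=-L(\omega(v))$. Since $x^2/g(x)$ is increasing,
\begin{equation}
\label{eqn:test}
0\le-f'(v)\le L(1/v)\le\frac1v,\qquad0\le f''(v)\le\frac1{v^2g(1/v)},
\end{equation}
and the last bound decreases in $v$.

We show that $\cA f\le C$, uniformly in $\epsilon$. As $f$ is decreasing, (\ref{eqn:generator}) is largest when $\delta=0$. We may therefore assume $\delta=0$, so that $p\le v$. Since then $\cA f(0)=0$, we may also assume $v>0$. The first term of (\ref{eqn:taylor}) is at most 1. The atom at 0 contributes at most 1 to the integral, because $g(x)\ge\Lambda(\{0\})x/2$.

Consider the downward jumps. For $0<u\le\frac12$, (\ref{eqn:test}) gives $\Delta(v,v-uv)\le2u^2$. For $u>\frac12$, we use $\int_0^1L(1/w)\,dw=1+F(\infty)$ to get
\begin{equation}
\Delta(v,v-uv)\le\int_{(1-u)v}^vL(1/w)\,dw\le\min\big(|\log(1-u)|,\,1+F(\infty)\big).
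\end{equation}
This is $\Lambda$-integrable by the second condition of admissibility.

For the upward jumps, extend $f''$ by zero beyond 1. Then $\Delta(v,v+u(1-v))\le u\int_0^uf''(v+w)\,dw$. Split this integral at $w=v$ and apply (\ref{eqn:test}). By (\ref{eqn:g}), the upward jumps contribute at most
\begin{equation}
\frac1{g(1/v)}\int\min\Big(\frac1v,\frac1u\Big)\Lambda(du)
+v\int_v^1\frac1{w^2g(1/w)}\int_{[w,1]}\frac{\Lambda(du)}u\,dw\le2e.
\end{equation}
Thus $\cA f\le C$.

Now put $\xi_\epsilon(x,s)=\mu(x)L(\omega(\mu(x+s)))$ and $m=\sup_{x,s}\E[\xi_\epsilon(x,s)]$. This supremum is finite because $\omega$ is bounded. By (\ref{eqn:test}) and the convexity of $f$,
\begin{equation}
f(\mu(y+s))-f(Y)\le\int_0^Y\min\Big(\frac1w,L\big(\omega(\mu(y+s))\big)\Big)dw\le1+\log\big(1+\xi_\epsilon(y,s)\big).
\end{equation}
Substitute this into (\ref{eqn:balance}), and use $-Yf'(Y)\le1$ and Jensen's inequality. For every $y$,
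\begin{equation}
\sum_sq_s\E\big[\xi_\epsilon(y-s,s)\big]\le C+2\theta+\theta\log(1+m).
\end{equation}
Hence $m\min_sq_s\le C+2\theta+\theta\log(1+m)$, which bounds $m$ independently of $\epsilon$. Monotone convergence as $\epsilon\downarrow0$ gives (\ref{eqn:neighbour}), with the convention $0\cdot\infty=0$.

Since $L(\infty)=\infty$, it follows that almost surely $\mu(x)>0$ implies $\mu(x+s)>0$. Finally, $\mu(0)$ is the frequency of the type of individual 1. By exchangeability it has the law of $\mu(Z_2)$, which is almost surely positive. As $S$ generates $\Z^d$, every $\mu(x)$ is positive.
\end{proof}

\step{Step 5: The inner bound.} Let $T(x)=\min\{i:Z_i=x\}$, so that $x\in A_n$ exactly when $T(x)\le n$. For $x\ne0$, the conditional law of $T(x)-1$ given $\mu$ is geometric with mean $1/\mu(x)$. Together with Lemma \ref{lem:inner}, this shows that
\begin{equation}
\xi(x,s)=\max\big(1,\mu(x)L(1/\mu(x+s))\big)\qquad\text{and}\qquad\eta(x)=\max\big(1,T(x)\mu(x)\big)
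\end{equation}
have uniformly bounded expectations.

For $x$ with $|x|=r\ge1$, fix a shortest path $0=z_0,z_1,\ldots,z_r=x$. Let $b_i=\xi(z_{i-1},z_i-z_{i-1})$ for $i<r$, and let $b_r=\eta(x)\xi(z_{r-1},z_r-z_{r-1})$. Lemma \ref{lem:orbit} applies with $x_i=1/\mu(z_i)$ for $i<r$, $x_r=T(x)$, $y_i=L^{r-i}(T(x))$ and $b_i'=1$. It gives
\begin{equation}
\label{eqn:path}
L^*(T(x))\le|x|+L^*\big(Q(x)/\mu(0)\big),\qquad Q(x)=\prod_{i=1}^r(Mb_i)^{\rho^{i-1}}.
\end{equation}

First take $M=\rho=1$, so that $\E[\log Q(x)]\le C|x|$. Fix $0<\epsilon<1$. If $|x|\le(1-\epsilon)r_n$ and $x\notin A_n$, then (\ref{eqn:path}) forces $L^*(Q(x)/\mu(0))\ge\epsilon r_n$. By (\ref{eqn:sublog}), this implies $\log(Q(x)/\mu(0))\ge\lambda_nr_n$, for a deterministic sequence $\lambda_n\rightarrow\infty$ independent of $x$. Since $\mu(0)>0$, Markov's inequality yields
\begin{equation}
\label{eqn:inner}
\max_{|x|\le(1-\epsilon)r_n}\P[x\notin A_n]\rightarrow0.
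\end{equation}
So the expected number of points of $D_{(1-\epsilon)r_n}$ missing from $A_n$ is $o(r_n^d)$. With (\ref{eqn:outer}) and (\ref{eqn:ball}), this proves the first two limits in (\ref{eqn:main}). For the third, (\ref{eqn:outer}) is the upper bound. The lower bound follows from (\ref{eqn:radius}) on applying (\ref{eqn:inner}) to a point with $|x|=\lfloor(1-\epsilon)r_n\rfloor$.

Now let $\rho<1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}
\label{eqn:poly}
\xi(x,s)+\eta(x)=O\big((2+|x|)^{d+1}\big)\qquad\text{uniformly in }x\text{ and }s.
\end{equation}
Since $|z_i|=i$, we get $\log Q(x)=O\big(\sum_{i\ge1}\rho^{i-1}\log(2+i)\big)=O(1)$. Thus (\ref{eqn:path}) gives $L^*(T(x))\le|x|+O(1)$, and so $D_{r_n-C}\subset A_n$ for some finite $C$ and all $n$. By (\ref{eqn:radius}) and the finiteness of $H_\infty$, this also gives $R_n\ge r_n-O(1)$. Together with (\ref{eqn:outerstrong}), these bounds prove (\ref{eqn:strong}).
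\hfill\qedsymbol

\section{The Second Term for Kingman's Coalescent}
\label{sec:second}
To see inside the error term of Corollary \ref{cor:kingman}, we need a continuous version of $\log^*$. Define the \textit{superlogarithm} by $\slog x=x-1$ for $0\le x\le1$ and $\slog x=1+\slog(\log x)$ for $x\ge1$. It is strictly increasing and differs from $\log^*$ by a bounded amount. Its derivative is at most 1 everywhere, and hence at most $1/x$ for $x\ge1$. Therefore
\begin{equation}
\label{eqn:slog}
0\le\slog(\lambda x)-\slog x\le\frac{\log\lambda}{\log x}\qquad\text{for }\lambda\ge1,\ x\ge e.
\end{equation}
Write $\ell_n=\slog n$, and let $\{\cdot\}$ denote the fractional part.

\begin{theorem}
\label{thm:second}
Suppose $\Lambda(\{0\})>0$ and $S=\{\pm e_1,\ldots,\pm e_d\}$. There are finite random variables $\tau_\sigma$, indexed by $\sigma\in\{-1,1\}^d$, such that almost surely
\begin{equation}
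\label{eqn:tau}
\slog T(x)-|x|\rightarrow\tau_\sigma\qquad\text{as }\min_j\sigma_jx_j\rightarrow\infty.
\end{equation}
Moreover, almost surely, for every $\epsilon>0$,
\begin{equation}
\label{eqn:second}
K_n=\frac{2^d}{d!}\,\ell_n^d+\frac{\ell_n^{d-1}}{(d-1)!}\sum_\sigma\Big(\frac12-\tau_\sigma-\{\ell_n-\tau_\sigma\}\Big)+o(\ell_n^{d-1})
\end{equation}
as $n\rightarrow\infty$ through values for which each $\ell_n-\tau_\sigma$ is at distance at least $\epsilon$ from $\Z$.
\end{theorem}
\begin{proof}
All estimates below hold almost surely.

\step{Step 1: From discovery times to frequencies.} By (\ref{eqn:strong}), $L^*(T(x))=|x|+O(1)$. The proof of Corollary \ref{cor:kingman} then gives $\slog T(x)=|x|+O(1)$. For $x\ne0$ and $\lambda>0$, a union bound given $\mu$ shows that $\P[T(x)\mu(x)\le\lambda]\le\lambda$. The Borel--Cantelli lemma and (\ref{eqn:poly}) therefore give
\begin{equation}
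\big|\log\big(T(x)\mu(x)\big)\big|=O\big(\log(2+|x|)\big).
\end{equation}
In particular, both $\log T(x)$ and $\log(1/\mu(x))$ exceed $2^{|x|}$ when $|x|$ is large. Put $\beta(x)=\slog(1/\mu(x))-|x|$. By (\ref{eqn:slog}), $\beta(x)=\slog T(x)-|x|+o(1)$ as $|x|\rightarrow\infty$, so $\beta$ is bounded.

\step{Step 2: Convergence in each orthant.} Since $L(x)\asymp1+\log x$, we have $\log(1/\mu(x+s))\le C\xi(x,s)/\mu(x)$ for some $C\ge1$. Take superlogarithms and use (\ref{eqn:slog}) and (\ref{eqn:poly}). This gives
\begin{equation}
\beta(x+s)\le\beta(x)+O(2^{-|x|/2})\qquad\text{whenever }|x+s|=|x|+1.
\end{equation}
If $\sigma_jy_j\ge\sigma_jx_j\ge0$ for all $j$, there is a path of such steps from $x$ to $y$. Summing along it gives $\beta(y)\le\beta(x)+O(2^{-|x|/2})$. Take the upper limit as $\min_j\sigma_jy_j\rightarrow\infty$, and then the lower limit as $\min_j\sigma_jx_j\rightarrow\infty$. The two limits agree, which proves (\ref{eqn:tau}).

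\step{Step 3: Counting.} Let $k_\sigma=\lfloor\ell_n-\tau_\sigma\rfloor$. By (\ref{eqn:tau}) and the restriction on $n$, there is a $J$, independent of $n$, with the following property. A point with $\min_j\sigma_jx_j\ge J$ belongs to $A_n$ exactly when $|x|\le k_\sigma$.

For the other points of the closed orthant $\sigma$, these two conditions can differ only if $|x|=\ell_n+O(1)$. There are $O(\ell_n^{d-2})$ such points when $d\ge2$, and none for large $n$ when $d=1$. Share each lattice point equally among the closed orthants that contain it. By symmetry,
\begin{equation}
K_n=2^{-d}\sum_\sigma\#D_{k_\sigma}+o(\ell_n^{d-1}).
\end{equation}
Finally, $\#D_k=\sum_i2^i\binom di\binom ki=2^d(k+\frac12)^d/d!+O(k^{d-2})$. Expanding in powers of $\ell_n$ gives (\ref{eqn:second}).
\end{proof}

The sum in (\ref{eqn:second}) is a periodic function of $\ell_n$, with slope $-2^d$ between its jumps. Since $\ell_n\rightarrow\infty$ and $\ell_{n+1}-\ell_n\rightarrow0$, the fractional parts of $\ell_n$ visit every subinterval of $[0,1]$ infinitely often. So the coefficient of $\ell_n^{d-1}$ in $K_n$ almost surely has no limit.

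\section{Conclusion}
For an admissible $\Lambda$-coalescent in any dimension, the alleles of a sample of size $n$ fill the polytope $L^*(n)\Gamma$ to leading order. The possible mutations determine the shape, and the genealogy determines the scale. Our results do not cover coalescents with dust or unbounded steps. It also remains to find the size of the fluctuations of the radius when (\ref{eqn:power}) fails, in particular for the Bolthausen--Sznitman coalescent.

\end{document}
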